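\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\wt}{\widetilde}
\newcommand{\tpp}{\operatorname{tpp}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm d}

\title{Measuring the Competition:\\ An Exact Criterion for Comparing Effect Sizes Along the Lasso Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

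\begin{document}
\maketitle

\begin{abstract}
Given two regression problems with the same sparsity, when does the Lasso select variables better in one than in the other along its whole path? For Gaussian designs, Wang, Yang and Su identified the best and the worst effect sizes, and asked for a formal definition of the heterogeneity that separates them. We give such a definition and show that it is an exact criterion. Define the \emph{competition} faced by an effect as the energy of the noise and of all weaker effects, divided by its own. We prove that one problem has a better trade-off between true and false discoveries, at all sampling and sparsity ratios, if and only if its competition is smaller at every rank. The comparison holds in finite samples, for arbitrary coefficients, noise levels, dimensions and penalties, up to $O(\sqrt m\log^2(np))$ variables in a model of size $m$. We also find the optimal trade-off at each finite signal-to-noise ratio, where equal effect sizes turn from least to most favorable as the model grows. The proofs combine an interpolation between effect size distributions with a change of measure along the Lasso path.
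\end{abstract}

\section{Introduction}

Consider the linear model $\bm y=\bm X\bbeta+\bm z$, where $\bm X$ is an $n\times p$ design, $\bbeta$ has $k$ nonzero entries, and the noise has level $\sigma$. The Lasso \citep{lasso} selects the support of
\[
\widehat\bbeta(\lambda)=\operatorname*{argmin}_{\bm b\in\R^p}\ \tfrac12\|\bm y-\bm X\bm b\|^2+\lambda\|\bm b\|_1 .
\]
Write $T_\lambda$ and $V_\lambda$ for the numbers of true and false selections, and $R_\lambda=T_\lambda+V_\lambda$ for the model size. The true positive proportion (TPP) is $T_\lambda/k$, and the false discovery proportion (FDP) is $V_\lambda/\max(R_\lambda,1)$.

For Gaussian designs with $n/p$ and $k/p$ tending to constants, \citet{SBC} found the sharp lower boundary of the attainable (TPP, FDP) pairs. \citet{WYS} showed that strong, widely separated effect sizes approach this boundary along the entire path. They also showed that, without noise and below the Donoho--Tanner transition, equal effect sizes give the worst curve. They named the region between the two curves the Lasso Crescent. \citet{WYBS} then determined all pairs that are attainable when both the prior and the noise level are unrestricted.

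These results describe extreme cases, and they do not compare two problems inside the Crescent. The thesis of \citet{WYS} is broader: more heterogeneous effects should give better selection. Their paper leaves open what ``more heterogeneous'' should mean, and how noise enters. We answer both questions with one quantity. Order the nonzero coefficients as $|\beta_{(1)}|\ge\dots\ge|\beta_{(k)}|$ and put
\begin{equation}\label{eq:C}
C_j=\frac{n\sigma^2+\sum_{i>j}\beta_{(i)}^2}{\beta_{(j)}^2},\qquad j=1,\dots,k .
\end{equation}
Without noise, equal effects have the largest possible values $C_j=k-j$, while widely separated effects have $C_j\approx0$.

Our main results say that lowering every $C_j$ improves the whole Lasso path (Theorem~\ref{thm:main}), and that no weaker condition does so in all dimensions (Theorem~\ref{thm:iff}). The first of these needs no prior, no proportional limit, no restriction on $\lambda$ and no condition relative to the phase transition. We then determine the best curve at a given signal-to-noise ratio (Theorem~\ref{thm:snr}). The boundary of \citet{SBC} is the case of an infinite ratio.

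The ratio in \eqref{eq:C} is familiar in communications, where its reciprocal is a signal-to-interference-and-noise ratio under successive cancellation. \citet{FRG} used the minimum of such ratios in a sufficient condition for support recovery by a sequential algorithm that is told the ranking of the effects. The Lasso is told no ranking, and here the whole sequence $(C_j)$ matters. We also build on the state evolution equations of \citet{BM} and on a concavity lemma of \citet{SBC}. \citet{MM} proved finite-sample versions of state evolution for $\lambda$ in a compact interval and $\bbeta$ in suitable balls. We need a version free of these restrictions, and prove one directly.

\subsection{Organization}
Section~\ref{sec:order} states the comparison theorem and its converse. Section~\ref{sec:snr} treats a fixed signal-to-noise ratio. Section~\ref{sec:proofs} contains the proofs, apart from the probabilistic estimates, which are in the appendix. Section~\ref{sec:ill} gives examples, and Section~\ref{sec:disc} discusses what remains open.

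\section{The Competition Order}\label{sec:order}

The following working hypotheses are in force throughout.

\smallskip\noindent\textit{Design.} The entries of $\bm X$ are i.i.d.\ $\mathcal N(0,1/n)$, with $n\ge1$ arbitrary.

\smallskip\noindent\textit{Coefficients.} The vector $\bbeta$ is deterministic and has exactly $k$ nonzero entries, where $1\le k<p$.

\smallskip\noindent\textit{Noise.} The entries of $\bm z$ are i.i.d.\ $\mathcal N(0,\sigma^2)$ with $\sigma\ge0$, independent of $\bm X$.

\smallskip\noindent
The letter $K$ denotes an absolute constant that may change between occurrences, and
\[
\Delta(m)=K\sqrt m\,\log^2(np).
\]

\subsection{More heterogeneous effect sizes}

We compare two problems with the same $(n,p,k)$, and mark the second by a tilde. They may share a design or have separate ones.

\begin{theorem}\label{thm:main}
Suppose that $\wt C_j\le C_j$ for $j=1,\dots,k$. Then, with probability at least $1-(np)^{-10}$, the following hold for all $\lambda>0$.
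\begin{enumerate}
\item[(a)] Every $\lambda'>0$ with $\wt R_{\lambda'}\le R_\lambda$ satisfies $\wt V_{\lambda'}\le V_\lambda+\Delta(R_\lambda)$.
\item[(b)] Some $\lambda'>0$ satisfies both $\wt V_{\lambda'}\le V_\lambda+\Delta(R_\lambda)$ and $\wt T_{\lambda'}\ge T_\lambda-\Delta(R_\lambda)$.
\end{enumerate}
\end{theorem}

In particular, at a common model size $m$, the FDP of the second problem exceeds that of the first by at most $K\log^2(np)/\sqrt m$. Since the statement is simultaneous in the penalties, they may be chosen from the data.

\subsection{The converse}

To state the converse we introduce a notation that covers both vectors and priors.

\begin{definition}
A \emph{configuration} is a pair $\cQ=(Q,\nu)$, where $\nu\ge0$ and $Q:(0,1)\to(0,\infty)$ is nonincreasing, left-continuous and integrable. Its \emph{competition profile} and its signal-to-noise ratio are
\[
C(u)=\frac{\nu+\int_u^1Q}{Q(u)}\quad(0<u<1),\qquad \SNR=\frac1\nu\int_0^1Q\in(0,\infty].
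\]
\end{definition}

A regression problem has sampling ratio $\delta=n/p$, sparsity ratio $\epsilon=k/p$, and configuration $Q(u)=\beta_{(\lceil uk\rceil)}^2$, $\nu=n\sigma^2/k$. Then $\SNR=\|\bbeta\|^2/(n\sigma^2)$ and
\begin{equation}\label{eq:discrete}
u+C(u)=(j+C_j)/k,\qquad j=\lceil uk\rceil .
\end{equation}
So the hypothesis of Theorem~\ref{thm:main} is exactly $\wt C\le C$. For an $\epsilon$-sparse prior $\Pi$, take $Q$ to be the decreasing quantile function of $\Pi^2$ given $\Pi\ne0$, and $\nu=\delta\sigma^2/\epsilon$.

Let $W$ be standard normal, with density $\phi$ and distribution function $\Phi$. Let $\eta_\alpha$ denote soft thresholding at $\alpha>0$. For $x\ge0$ set
\[
F_\alpha(x)=\PP(|\sqrt x+W|>\alpha),\qquad G_\alpha(x)=\int_0^x(1-F_\alpha),\qquad g_\alpha=\E\,\eta_\alpha(W)^2 .
\]
For $F_\alpha(0)\le u<1$ there is a unique $\theta\ge0$ with $\int_0^1F_\alpha(\theta^2Q)=u$. With this $\theta$, define
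\begin{equation}\label{eq:D}
D_\cQ(\alpha,u)=\theta^2\nu+\int_0^1G_\alpha(\theta^2Q).
\end{equation}
The state evolution equation of \citet{BM}, with $\tau=1/\theta$ and power $u$, then reads $\delta=g_\alpha+\epsilon D_\cQ(\alpha,u)$; see \eqref{eq:stein} below.

Above the Donoho--Tanner transition the FDP need not be a function of the TPP, so we index the path by the fraction $\mu$ of variables selected. Given $\delta>0$ and $\epsilon\in(0,1)$, call $\mu\in(0,1)$ \emph{admissible} if $\mu\le\delta$. For $u$ in $I_\mu=[\mu,\min\{1,\mu/\epsilon\})$, let $\alpha_\mu(u)$ solve $\epsilon u+2(1-\epsilon)\Phi(-\alpha)=\mu$. Define
\begin{equation}\label{eq:tpp}
\tpp_\cQ(\mu)=\sup\bigl\{u\in I_\mu:\ g_\alpha+\epsilon D_\cQ(\alpha,u)<\delta\ \text{ at }\alpha=\alpha_\mu(u)\bigr\},
\end{equation}
and put $\tpp_\cQ(0)=0$ and $\tpp_\cQ(1)=1$. The corresponding FDP is $1-\epsilon\tpp_\cQ(\mu)/\mu$. For a prior, this reparametrizes the trade-off curve of \citet{WYS}, continued at full power if a noiseless path ends early. The curve also describes every finite problem.

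\begin{proposition}\label{prop:finite}
With probability at least $1-(np)^{-11}$,
\[
\bigl|T_\lambda-k\tpp_\cQ(R_\lambda/p)\bigr|\le\Delta(R_\lambda)\qquad\text{for all }\lambda>0 .
\]
\end{proposition}

\begin{theorem}\label{thm:iff}
For two configurations $\cQ$ and $\wt\cQ$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\wt C(u)\le C(u)$ for all $0<u<1$.
\item[(ii)] $\tpp_{\wt\cQ}(\mu)\ge\tpp_\cQ(\mu)$ for all $\delta$, all $\epsilon$ and all admissible $\mu$.
\item[(iii)] The inequality in (ii) holds for one $\epsilon$, an unbounded set of $\delta$, and all admissible $\mu$.
\end{enumerate}
If they hold and $\wt C\not\equiv C$, then the inequality in (ii) is strict whenever $\tpp_\cQ(\mu)<1$.
\end{theorem}

The configurations, and hence the signal-to-noise ratios, are held fixed as $\delta$ and $\epsilon$ vary. Dominance at a single pair $(\delta,\epsilon)$ does not imply (i); see Remark~\ref{rem:single}.

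The individual numbers $C_j$ have a meaning as well. Under sublinear sparsity, each unit of competition costs as many observations as one more discovery.

\begin{corollary}\label{cor:price}
Let $k/p\to0$ and $k/\log^4(np)\to\infty$. Fix $u,c\in(0,1)$ and put $j=\lceil uk\rceil$. For any sequence of coefficients and noise levels, the following hold with probability tending to one.
\begin{enumerate}
\item[(a)] If $n\ge(2+c)(j+C_j)\log(p/k)$, then some $\lambda$ has $\mathrm{TPP}\ge u-o(1)$ and $\mathrm{FDP}=o(1)$.
\item[(b)] If $n\le(2-c)(j+C_j)\log(p/k)$, then every $\lambda$ with $\mathrm{FDP}\le1-c$ has $\mathrm{TPP}\le u+o(1)$.
\end{enumerate}
\end{corollary}

\section{The Lasso Crescent with Noise}\label{sec:snr}

When $\sigma>0$, a telescoping product gives
\begin{equation}\label{eq:conserve}
\prod_{j=1}^k\Bigl(1+\frac1{C_j}\Bigr)=1+\SNR .
\end{equation}
At a fixed finite SNR, competition can therefore be lowered at one rank only by raising it at another. Two different profiles with the same finite SNR are never ordered, and the best effect sizes may depend on the position along the path.

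To find them, define for $\rho\in(0,\infty]$
\begin{equation}\label{eq:Drho}
D_\rho(\alpha,u)=\bigl(u-F_\alpha(0)\bigr)\inf_{x>0:\ F_\alpha(x)\ge u}\ \frac{G_\alpha(x)+x/\rho}{F_\alpha(x)-F_\alpha(0)} ,
\end{equation}
and let $\tpp_\rho$ be given by \eqref{eq:tpp} with $D_\rho$ in place of $D_\cQ$. For $\rho=\infty$ the infimum is the limit as $x\to\infty$, and $\delta=g_\alpha+\epsilon D_\infty(\alpha,u)$ is a rearrangement of the equation for the boundary of \citet{SBC}.

\begin{theorem}\label{thm:snr}
Fix $\delta>0$ and $0<\epsilon<1$.
\begin{enumerate}
\item[(a)] For every $\rho\in(0,\infty]$ and admissible $\mu$, the supremum of $\tpp_\cQ(\mu)$ over configurations with $\SNR\le\rho$ equals $\tpp_\rho(\mu)$. It is approached by making a fraction of the effects equal and the rest negligible.
\item[(b)] Along any sequence of configurations with $\sup_uC(u)\to0$, we have $\tpp_\cQ(\mu)\to\tpp_\infty(\mu)$ for every admissible $\mu$.
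\item[(c)] Let $\cQ$ and $\cQ^\nabla$ both have $\SNR=\rho<\infty$, with $Q^\nabla$ constant and $Q$ not constant. Then $\tpp_\cQ(\mu)>\tpp_{\cQ^\nabla}(\mu)$ for all sufficiently small $\mu>0$. The strict reverse inequality holds for all admissible $\mu>\mu_1$, where $\mu_1<1$ depends only on $\epsilon$ and $\rho$.
\end{enumerate}
\end{theorem}

Part (b) covers the $(\epsilon,m,M)$-heterogeneous priors of \citet{WYS}, for which $\sup C\le1/m+O(M^{-2})$. Part (c) shows that when $n\ge p$, the curve of equal effects crosses the curve of every nonconstant configuration with the same finite SNR. In that case no configuration is optimal along the whole path. Crossings of this kind appear in the noisy simulations of \citet{WYS}.

Every problem satisfies $C_j\le k-j+n\sigma^2/\beta_{(k)}^2$, and the right side is the profile of $k$ effects of size $|\beta_{(k)}|$. Proposition~\ref{prop:finite} and Theorems~\ref{thm:iff} and~\ref{thm:snr}(a) therefore give a Crescent for all noise levels, dimensions and penalties.

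\begin{corollary}
Let $\rho=\|\bbeta\|^2/(n\sigma^2)$, and let $\cQ^\nabla$ have $Q^\nabla\equiv\beta_{(k)}^2$ and $\nu=n\sigma^2/k$. With probability at least $1-(np)^{-11}$, for all $\lambda>0$,
\[
k\tpp_{\cQ^\nabla}(R_\lambda/p)-\Delta(R_\lambda)\ \le\ T_\lambda\ \le\ k\tpp_\rho(R_\lambda/p)+\Delta(R_\lambda).
\]
\end{corollary}

\section{Proofs for the Competition Order and the Crescent}\label{sec:proofs}

We drop the subscript $\alpha$ when it is fixed, and write $\bar F=1-F$ and $f=F'$. Differentiation in $t$ and Stein's identity give the standard formulas
\begin{equation}\label{eq:stein}
g+G(t^2)=\E\bigl(\eta_\alpha(t+W)-t\bigr)^2=2F(t^2)-1+\E\min\{(t+W)^2,\alpha^2\}.
\end{equation}
In particular $G(\infty)=1+\alpha^2-g$. Also $g<F(0)$, because given $|W|>\alpha$, the overshoot $|W|-\alpha$ is stochastically smaller than a half-normal variable.

The monotonicity in the next lemma is equivalent to the concavity lemma of \citet{SBC}. We need the stronger property of log-concavity.

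\begin{lemma}\label{lem:hazard}
We have $(\log f)''<0$ on $[0,\infty)$. The ratio $f/\bar F$ is strictly increasing and at most $1/2$.
\end{lemma}

\begin{proof}
By Euler's product for $\sinh$,
\begin{equation}\label{eq:f}
f(x)=\phi(\alpha)e^{-x/2}\,\frac{\sinh(\alpha\sqrt x)}{\sqrt x}=\alpha\phi(\alpha)e^{-x/2}\prod_{i\ge1}\Bigl(1+\frac{\alpha^2x}{\pi^2i^2}\Bigr).
\end{equation}
This gives the first claim. For $y>0$, the ratio $f(x+y)/f(x)$ is thus strictly decreasing in $x$ and at least $e^{-y/2}$. Its integral over $y>0$ is $\bar F(x)/f(x)$.
\end{proof}

Given $\cQ$ and $\epsilon$, let $\Pi$ be independent of $W$, equal to $0$ with probability $1-\epsilon$, and otherwise equal to $\sqrt Q$ at a uniform point. Put
\begin{align*}
M(\alpha,\theta)&=\PP(|\theta\Pi+W|>\alpha),\\
E(\alpha,\theta)&=\epsilon\nu\theta^2+\E\bigl(\eta_\alpha(\theta\Pi+W)-\theta\Pi\bigr)^2,\\
\Psi(\alpha,\theta)&=E-2M+1=\epsilon\nu\theta^2+\E\min\{(\theta\Pi+W)^2,\alpha^2\}.
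\end{align*}
Values at $\theta=\infty$ are limits. The function $M$ decreases in $\alpha$ and increases in $\theta$. The function $\Psi$ increases in both, and $\partial_\alpha\Psi=2\alpha M$. The next lemma is close to the monotonicity of the model size proved by \citet{MMB}.

\begin{lemma}\label{lem:curve}
Let $\mu$ be admissible.
\begin{enumerate}
\item[(a)] Along $\alpha=\alpha_\mu(u)$, the function $g_\alpha+\epsilon D_\cQ(\alpha,u)$ is continuous and strictly increasing on $I_\mu$. It is less than $\delta$ at $u=\mu$.
\item[(b)] There are $\alpha^*\in(0,\infty)$ and $\theta^*\in(0,\infty]$ such that
\[
M(\alpha^*,\theta^*)=\mu,\qquad E(\alpha^*,\theta^*)\le\delta,\qquad \mu-\epsilon\tpp_\cQ(\mu)=2(1-\epsilon)\Phi(-\alpha^*).
\]
If $\theta^*<\infty$, then $E(\alpha^*,\theta^*)=\delta$. If $\theta^*=\infty$, then $\nu=0$ and $\tpp_\cQ(\mu)=1$.
\item[(c)] The function $\mu-\epsilon\tpp_\cQ(\mu)$ is nondecreasing.
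\end{enumerate}
\end{lemma}

\begin{proof}
As $u$ increases, so does $\alpha_\mu(u)$, and hence so does the $\theta$ in \eqref{eq:D}. Meanwhile $M=\mu$. The function in (a) is $E=\Psi+2\mu-1$, so it increases strictly. At $u=\mu$ we have $\theta=0$ and $E=g<F(0)=\mu\le\delta$.

For (b), take the limit of $(\alpha,\theta)$ as $u\uparrow\tpp_\cQ(\mu)$. The bound $\Psi\ge\alpha^2\mu$ keeps $\alpha$ bounded, so $\tpp_\cQ(\mu)<\mu/\epsilon$. Either $\tpp_\cQ(\mu)$ is interior to $I_\mu$ and $E=\delta$, or it equals $1$ and $\theta^*=\infty$. In the latter case $E\le\delta$ forces $\nu=0$.

For (c), suppose that $\mu_1<\mu_2$ but $\alpha_1^*<\alpha_2^*$. Then $\theta_1^*<\theta_2^*$, so $\Psi_1<\Psi_2$. But $\Psi_2\le\delta-2\mu_2+1<\delta-2\mu_1+1=\Psi_1$, a contradiction. The values at $\mu=0$ and $\mu=1$ are the extremes $0$ and $1-\epsilon$.
\end{proof}

\subsection{Sufficiency}

The following lemma is the heart of the paper. It says that less competition means fewer observations for any given numbers of true and false selections.

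\begin{lemma}\label{lem:key}
If $\wt C\le C$, then $D_{\wt\cQ}(\alpha,u)\le D_\cQ(\alpha,u)$ for all $\alpha>0$ and $F_\alpha(0)<u<1$. The inequality is strict unless $\wt C\equiv C$.
\end{lemma}

We also use the fact, proved in the appendix, that the path skips few model sizes.

\begin{lemma}\label{lem:path}
Almost surely, for every integer $0\le m\le\min(n,p)$ there is $\lambda>0$ such that $R_\lambda\le m$ and either $R_\lambda\ge m-3$ or $T_\lambda=k$.
\end{lemma}

We first deduce the theorems from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:iff}, (i)$\Rightarrow$(ii) and strictness]
By Lemma~\ref{lem:key}, the set in \eqref{eq:tpp} for $\wt\cQ$ contains the set for $\cQ$. If $u=\tpp_\cQ(\mu)<1$, then $u$ is interior to $I_\mu$ and $g_\alpha+\epsilon D_\cQ(\alpha,u)=\delta$. When $\wt C\not\equiv C$, the corresponding quantity for $\wt\cQ$ is less than $\delta$. Continuity gives $\tpp_{\wt\cQ}(\mu)>u$.
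\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the event that Proposition~\ref{prop:finite} holds for both problems. It fails with probability at most $2(np)^{-11}\le(np)^{-10}$. Put $V^*(m)=m-k\tpp_\cQ(m/p)$, and define $\wt V^*$ likewise. If $\wt R_{\lambda'}\le R_\lambda=m$, then Lemma~\ref{lem:curve}(c) and the implication just proved give
\[
\wt V_{\lambda'}\le\wt V^*(m)+\Delta(m)\le V^*(m)+\Delta(m)\le V_\lambda+2\Delta(m).
\]
This is (a), after enlarging $K$. For (b), choose $\lambda'$ by Lemma~\ref{lem:path}. Then either $\wt T_{\lambda'}=k$ or $\wt T_{\lambda'}\ge m-3-\wt V_{\lambda'}\ge T_\lambda-2\Delta(m)-3$. The case $m=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Multiplying $(Q,\nu)$ by a constant changes neither $C$ nor $D_\cQ$. We may thus assume that $\int F(Q)=\int F(\wt Q)=u$. For $0\le t\le1$ let
\[
(Q_t,\nu_t)=c_t\bigl[(1-t)(Q,\nu)+t(\wt Q,\wt\nu)\bigr],
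\]
where $c_t>0$ is chosen so that $\int F(Q_t)=u$. Since $f$ is bounded, continuous and positive, $c_t$ is continuously differentiable, and $c_0=c_1=1$. We show that $D_t=\nu_t+\int G(Q_t)$ has a nonpositive derivative for $0<t<1$. Dots denote derivatives in $t$.

Let $A_t(v)=\nu_t+\int_v^1Q_t$. The ratio $\vartheta=A_1/A_0$ satisfies $(\log\vartheta)'=1/C-1/\wt C\le0$ almost everywhere. Consider
\[
h=\frac{\dot A_t}{A_t}=\frac{\dot c_t}{c_t}+\frac{\vartheta-1}{1-t+t\vartheta}.
\]
The right side is a bounded function of $\vartheta>0$ with positive derivative. So $h$ is nonincreasing, extends to an absolutely continuous function on $[0,1]$, and has $h'<0$ almost everywhere on $\{\wt C<C\}$. From $\dot A_t=hA_t$ we obtain
\[
\dot Q_t=hQ_t-h'A_t,\qquad\dot\nu_t=h(1)\nu_t .
\]

Next set $\psi=\bar F-\kappa f$, where $\kappa>0$ is chosen so that the function
\[
B(v)=\nu_t+\int_v^1\psi(Q_t)Q_t
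\]
vanishes at $v=0$. The constraint on $c_t$ gives $\int f(Q_t)\dot Q_t=0$. Hence $\dot D_t=\dot\nu_t+\int\psi(Q_t)\dot Q_t$. Integrating by parts, with $B(0)=0$ and $B(1)=\nu_t$, yields
\begin{equation}\label{eq:deriv}
\dot D_t=\int_0^1h'(v)\,\bigl[B(v)-\psi(Q_t(v))A_t(v)\bigr]\dd v .
\end{equation}

It remains to show that the bracket is nonnegative. By Lemma~\ref{lem:hazard}, $\psi=\bar F\cdot(1-\kappa f/\bar F)$ is nonnegative exactly on an initial interval of $[0,\infty)$, possibly empty. On that interval it is strictly decreasing and less than $1$.

If $\psi(Q_t(v))<0$, then $\psi(Q_t)<0$ on $(0,v)$. So $B(v)=-\int_0^v\psi(Q_t)Q_t>0$, and the bracket is positive. If $\psi(Q_t(v))\ge0$, the bracket equals
\[
\nu_t\bigl[1-\psi(Q_t(v))\bigr]+\int_v^1\bigl[\psi(Q_t(w))-\psi(Q_t(v))\bigr]Q_t(w)\dd w\ \ge\ 0 .
\]
This proves $\dot D_t\le0$.

The bracket can vanish only if $\nu_t=0$ and $Q_t$ is constant on $[v,1)$. The same is then true of both configurations, so $C(v)=\wt C(v)=1-v$. If $\wt C\not\equiv C$, the set $\{\wt C<C\}$ has positive measure by left-continuity, and \eqref{eq:deriv} is strictly negative.
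\end{proof}

\subsection{Necessity}

At large thresholds, $D_\cQ$ reveals the profile. Write $N(u)=u+C(u)$.

\begin{lemma}\label{lem:large}
For each $\xi\in(0,1/2)$ there is $\alpha_0$ such that, for all configurations, all $\alpha\ge\alpha_0$ and all $u\in(\xi,1-\xi)$,
\[
(1-\xi)N(u-\xi)\le D_\cQ(\alpha,u)/\alpha^2\le(1+\xi)N(u+\xi).
\]
\end{lemma}

\begin{proof}
Scale $\cQ$ so that $\int F(Q)=u$, and let $\kappa=\xi/3$. As $\alpha\to\infty$, we have $F((1-\kappa)\alpha^2)\to0$ and $F((1+\kappa)\alpha^2)\to1$. Moreover $G(x)/\min(x,\alpha^2)\to1$ uniformly in $x>0$. Indeed, $G(x)\le\min(x,1+\alpha^2)$, and $G(x)\ge\bar F(a\alpha^2)\min(x,a\alpha^2)$ for each $0<a<1$.

Since $Q$ is nonincreasing,
\[
(u+\xi)F(Q(u+\xi))\le u\le u-\xi+F(Q(u-\xi)).
\]
For large $\alpha$ this forces $Q(u+\xi)/(1+\kappa)\le\alpha^2\le Q(u-\xi)/(1-\kappa)$.

Let $\Lambda(x)=[\nu+\int\min(Q,x)]/x$. Then $\Lambda$ is nonincreasing, $x\Lambda(x)$ is nondecreasing, and $\Lambda(Q(v))=N(v)$. Therefore
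\[
(1-\kappa)N(u-\xi)\le\Lambda(\alpha^2)\le(1+\kappa)N(u+\xi).
\]
Finally, $D_\cQ(\alpha,u)/(\alpha^2\Lambda(\alpha^2))$ lies in $[1-\kappa,1+\kappa]$ for large $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}, remaining implications]
Clearly (ii) implies (iii). Suppose that (i) fails. By left-continuity, $\wt C(u)>C(u)$ at some point $u$ where both are continuous. Lemma~\ref{lem:large} gives $D_{\wt\cQ}(\alpha,u)>D_\cQ(\alpha,u)$ for all large $\alpha$.

Fix any $\epsilon$. The function $\alpha\mapsto g_\alpha+\epsilon D_\cQ(\alpha,u)$ is continuous and tends to infinity, so every sufficiently large $\delta$ is its value at such an $\alpha$. Take $\mu=\epsilon u+2(1-\epsilon)\Phi(-\alpha)$. By Lemma~\ref{lem:curve}(a), $\tpp_\cQ(\mu)=u>\tpp_{\wt\cQ}(\mu)$. Hence (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
Fix a small $\xi>0$, and recall that $kN(u)=j+C_j\ge uk$.

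For (a), take $\mu=j/p$ and $\alpha=\alpha_\mu(u-\xi)$. Then $2(p-k)\Phi(-\alpha)=\xi k+O(1)$. So $\alpha^2=(2+o(1))\log(p/k)$ and $pg_\alpha=O(k)$. By Lemma~\ref{lem:large}, eventually
\[
pg_\alpha+kD_\cQ(\alpha,u-\xi)\le O(k)+(1+\xi)\alpha^2(j+C_j)<n .
\]
Thus $\tpp_\cQ(\mu)\ge u-\xi$. Lemma~\ref{lem:path} provides a model of size between $j-3$ and $j$. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:curve}(c), it has at most $\xi k+o(k)$ false selections.

For (b), suppose that some model has $\mathrm{FDP}\le1-c$ and $\mathrm{TPP}\ge u+3\xi$. Its size $m$ lies in $[(u+3\xi)k,k/c]$, and Proposition~\ref{prop:finite} gives $\tpp_\cQ(m/p)>u+\xi$. At $\alpha=\alpha_{m/p}(u+\xi)$ we again have $\alpha^2=(2+o(1))\log(p/k)$. Then $n>kD_\cQ(\alpha,u+\xi)\ge(1-\xi)\alpha^2(j+C_j)$, contrary to the hypothesis.

In both parts, let $\xi$ tend to zero slowly.
\end{proof}

\subsection{The boundary at a given signal-to-noise ratio}

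\begin{proof}[Proof of Theorem~\ref{thm:snr}]
Let $H(x)=G(x)+x/\rho$, and let $\Gamma=H\circ F^{-1}$ on $[F(0),1)$. Then $\Gamma'(F(x))=1/w(x)$, where $w=f/(\bar F+1/\rho)$. If $\rho=\infty$, then $\Gamma$ is concave by Lemma~\ref{lem:hazard}. If $\rho<\infty$, then $w\to0$ at infinity, and
\begin{equation}\label{eq:w}
(\log w)'=(\log f)'+w .
\end{equation}
At any zero of \eqref{eq:w}, its derivative is $(\log f)''<0$. So $w$ first increases and then decreases, and $\Gamma$ is first strictly concave and then strictly convex. The first phase may be empty.

In either case, the greatest convex minorant of $\Gamma$ follows the least steep chord from $(F(0),0)$ and then follows $\Gamma$. This minorant is $D_\rho(\alpha,\cdot)$.

(a) If $\SNR\le\rho$, then Jensen's inequality gives
\[
D_\cQ(\alpha,u)\ge\int\Gamma\bigl(F(\theta^2Q)\bigr)\ge D_\rho(\alpha,u),
\]
with equality in the first step when $\SNR=\rho$. For the reverse bound we use two-level effects, as \citet{SBC} did for $\rho=\infty$. Let $u>F(0)$ and $F(x)\ge u$, and put $\gamma=(u-F(0))/(F(x)-F(0))$. Let $Q$ equal $x$ on $(0,\gamma]$ and $\xi<x$ elsewhere, and let $\nu=\int Q/\rho$. Then $\int F(Q)\ge u$. Hence $D_\cQ(\alpha,u)\le\int H(Q)$, which tends to $\gamma H(x)$ as $\xi\to0$. So $D_\rho$ is the pointwise infimum of $D_\cQ$ over $\SNR\le\rho$, and (a) follows from \eqref{eq:tpp}.

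(b) Fix $(\alpha,u)$ and scale $\cQ$ so that $\int F(Q)=u$. Take $x$ with $F(x)>u$, and let $\gamma<1$ be the measure of $\{Q>x\}$. Then $u\ge F(0)+\gamma(F(x)-F(0))$. Also $\nu+\int_\gamma^1Q\le x\sup C$. Since $G(y)\le y$, it follows that
\[
D_\cQ(\alpha,u)\le\frac{u-F(0)}{F(x)-F(0)}\,G(\infty)+x\sup C .
\]
Letting $\sup C\to0$ and then $x\to\infty$ gives $\limsup D_\cQ\le D_\infty$. Together with (a), this proves (b).

(c) Normalize so that $\int Q=1$ and $\nu=1/\rho$. On the curve of $\cQ^\nabla$, the power is $u=F(x)$, where $g+\epsilon H(x)=\delta$. As $\mu\to0$, we have $\alpha\to\infty$ while $x\le\rho\delta/\epsilon$. Hence $H(x)\to\delta/\epsilon$ and $x\to x_0=\delta/(\epsilon(1+1/\rho))$.

Since $Q$ is not constant, we can fix $\theta^2<x_0<x_1$ such that $\theta^2Q\ge x_1$ on a set of positive measure. Because $F(x_1)/F(x)\to\infty$, eventually $\int F(\theta^2Q)>u$. Therefore $D_\cQ(\alpha,u)\le\theta^2(1+1/\rho)<H(x)$ for small $\mu$. This proves the first claim.

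For the second, note that $(1-\epsilon)(1-2\Phi(-\alpha_\mu(u)))\le1-\mu$. So $\alpha_\mu(u)\to0$ uniformly as $\mu\to1$. By \eqref{eq:f} and \eqref{eq:w},
\[
(\log w)'(0)\le-\tfrac12+\tfrac{\alpha^2}6+\rho\alpha\phi(\alpha)<0
\]
once $\mu$ exceeds some $\mu_1(\epsilon,\rho)<1$. Then $\Gamma$ is strictly convex, and $D_\cQ(\alpha,u)>\Gamma(u)=D_{\cQ^\nabla}(\alpha,u)$ for $u>F(0)$. Lemma~\ref{lem:curve} completes the proof.
\end{proof}

\begin{remark}\label{rem:single}
In the setting of (c), suppose that $Q$ is bounded, and let $\delta\to0$ with $\epsilon$ fixed. Along the curve of $\cQ$ we have $2\Phi(-\alpha)\le\delta$ and $\theta^2\nu\le\delta/\epsilon$. So $\alpha$ is large and $\theta^2Q$ is bounded. By \eqref{eq:f} and \eqref{eq:w}, $\Gamma$ is strictly concave on the range of $F(\theta^2Q)$. Jensen's inequality shows that, for small $\delta$, $\cQ$ beats $\cQ^\nabla$ at every admissible $\mu$. Yet their profiles are not ordered, by Theorems~\ref{thm:iff} and~\ref{thm:snr}(c).
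\end{remark}

\section{Illustrations}\label{sec:ill}

\textit{Example 1: stretching.} Let $\sigma=0$. If $|\wt\beta_{(j)}/\beta_{(j)}|$ is nonincreasing in $j$, then $\wt C_j\le C_j$ for all $j$. This condition is the star order \citep{SS}, and it holds when the magnitudes are raised to a power greater than one. It is not necessary. The squared effects $(3,2,1)$ have profile $(1,\frac12,0)$, and so improve on $(2,1,1)$, whose profile is $(1,1,0)$. Their ratios are not monotone.

\smallskip\noindent\textit{Example 2: dispersion.} Again let $\sigma=0$. After normalization to unit sum, the squared effects $(100,1,1)$ majorize $(4,2,1)$. The variance, the entropy and the Gini index therefore all rate the first as more heterogeneous. But the profiles are $(\frac1{50},1,0)$ and $(\frac34,\frac12,0)$. By Theorem~\ref{thm:iff}, neither configuration is uniformly better.

\smallskip\noindent\textit{Example 3: stronger signals.} Reducing the noise, scaling up all effects, or raising the largest effect increases no $C_j$. Raising other effects while $|\beta_{(1)}|$ stays fixed increases $C_1$, so it worsens part of the curve for all large $\delta$. At a common noise level, $\wt C_j-C_j$ is affine in $\sigma^2$. Hence $\wt\bbeta$ has less competition than $\bbeta$ at every noise level exactly when it does so at $\sigma=0$ and $|\wt\beta_{(j)}|\ge|\beta_{(j)}|$ for all $j$.

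\section{Discussion}\label{sec:disc}

For the Lasso under independent Gaussian designs, effect size heterogeneity is a partial order, determined by the profile \eqref{eq:C}. Noise enters the profile as one more source of competition, and the two sides of the Lasso Crescent correspond to the extreme profiles.

Several questions remain. Our proofs use the Gaussian design in an essential way, and we do not know whether Theorem~\ref{thm:main} holds for other i.i.d.\ designs. With correlated columns, the positions and signs of the effects also matter, so a criterion would have to involve more than magnitudes. Theorem~\ref{thm:snr}(c) does not bound the number of crossings. Finally, we have not optimized the logarithmic factor in $\Delta$.

\appendix
\section{Technical Proofs}

We prove Lemma~\ref{lem:path} and Proposition~\ref{prop:finite}. Almost surely the columns of $\bm X$ are in general position. Then, for every response, the Lasso solution is unique, its selected columns are linearly independent, and it is continuous and piecewise linear in $\lambda$ with finitely many pieces \citep{unique}. In particular $R_\lambda\le\min(n,p)$. Throughout, $\bm W\sim\mathcal N(\bm0,\bm I_p)$.

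\subsection{A change of measure along the path}

As in \citet{Zhou}, we work with the joint law of the estimate and its subgradient. Let $\bm Z=[\sqrt n\bm X,\ \bm z/\sigma]$, with an independent standard Gaussian last column if $\sigma=0$. Let $\bm h=(\bbeta-\widehat\bbeta(\lambda),\ \sigma\sqrt n)\in\R^{p+1}$. The residual is $\bm r=\bm Z\bm h/\sqrt n$, and almost surely it is nonzero for all $\lambda>0$. Put
\[
\alpha=\frac{\lambda\sqrt n}{\|\bm r\|},\qquad\theta=\frac{\sqrt n}{\|\bm h\|},
\]
and let $\bm w(\lambda)$ consist of the first $p$ coordinates of $\bm Z^\top\bm r/\|\bm r\|-\theta\bm h$. The optimality conditions say that $\theta\widehat\bbeta=\eta_\alpha(\theta\bbeta+\bm w)$. By the choice of $\theta$,
\begin{equation}\label{eq:energy}
n\sigma^2\theta^2+\|\eta_\alpha(\theta\bbeta+\bm w)-\theta\bbeta\|^2=n .
\end{equation}

A \emph{pattern} is a vector $\bm s\in\{-1,0,1\}^p$ with between $1$ and $n$ nonzero entries. It is \emph{compatible} with $\lambda$ if its support contains that of $\widehat\bbeta(\lambda)$ and $\bm X_j^\top\bm r=\lambda s_j$ whenever $s_j\ne0$.

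\begin{lemma}\label{lem:measure}
For every pattern $\bm s$, Borel set $\mathcal B\subset\R^p$ and $0<\zeta\le1$,
\[
\PP\bigl(\bm w(\lambda)\in\mathcal B\text{ for some $\lambda$ compatible with }\bm s\bigr)\le Kn^{3/2}p\,\zeta^{-1}\,\PP\bigl(\dist(\bm W,\mathcal B)<\zeta\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a curve containing $\bm w(\lambda)$.} Regard $\bm s$ as a vector in $\R^{p+1}$ with support $A$. Let $L$ be the space of vectors supported on $A$ and orthogonal to $\bm s$. Put $q=\dim L=|A|-1$ and $d=n-|A|\ge0$. Fix a plane orthogonal to $L$ that contains $\bm s$ and the restriction of $(\bbeta,\sigma\sqrt n)$ to $A^c$. Let $\bm e(\varphi)$ run through its unit circle at unit speed.

Let $\bm x(\varphi)\in L$ minimize $\|\bm Z(\bm e-\bm x)\|$, and set
\[
\bm v=\bm e-\bm x,\qquad\chi=\|\bm Z\bm v\|,\qquad\bm a=\bm Z\bm v/\chi,\qquad\bm\omega(\varphi)=\bm Z^\top\bm a-\sqrt n\,\bm v/\|\bm v\| .
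\]
If $\lambda$ is compatible with $\bm s$, then $\bm h$ lies in the sum of $L$ and the plane, and $\bm0\ne\bm Z\bm h\perp\bm ZL$. So $\bm h$ is a positive multiple of some $\bm v(\varphi)$, and $\bm w(\lambda)$ consists of the first $p$ coordinates of $\bm\omega(\varphi)$.

Let $\bm P$ be the projection onto $(\bm ZL)^\perp$, which has rank $d+1$. Then $\bm Z\bm v=\bm P\bm Z\bm e$. Almost surely, $\bm\omega$ is smooth on the whole circle if $d\ge1$, and on two open half circles if $d=0$.

\emph{Step 2: the law of $\bm\omega$ at a fixed $\varphi$.} Let $\bm Z_L$ be the restriction of $\bm Z$ to $L$, and let $\bm H=\bm Z_L^\top\bm Z_L$. Given $\bm H$, we have $\bm x\sim\mathcal N(\bm0,\bm H^{-1})$. Integrating against the Wishart density shows that $\bm x$ has density proportional to $(1+\|\bm x\|^2)^{-(n+1)/2}$. It also shows that, given $\bm x$, the matrix $\bm H$ is Wishart with $n+1$ degrees of freedom and scale $(\bm I+\bm x\bm x^\top)^{-1}$. The variable $\chi$ has the $\chi_{d+1}$ law and is independent of $(\bm H,\bm x)$.

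Put $\varrho=\sqrt n/\|\bm v\|$, where $\|\bm v\|^2=1+\|\bm x\|^2$. The components of $\bm\omega$ in $L$ and along $\bm e$ are $\varrho\bm x$ and $\chi-\varrho$. The remaining component is a standard Gaussian vector $\bm g$, independent of $(\bm Z_L,\bm Z\bm e)$. The vector $\varrho\bm x$ has squared norm $n-\varrho^2$, and it is distributed as $q$ coordinates of a uniform point on the sphere of radius $\sqrt n$ in $\R^{n+1}$. With $\Gamma$ now denoting the gamma function, the first two components have joint density
\[
\frac{\Gamma(\frac{n+1}2)\,(\varrho^2/n)^{d/2}}{(\pi n)^{q/2}\,\Gamma(\frac d2+1)}\cdot\frac{\chi^de^{-\chi^2/2}}{2^{(d-1)/2}\,\Gamma(\frac{d+1}2)} .
\]
The standard Gaussian density at the same point is $(2\pi)^{-(q+1)/2}\exp(-n/2-\chi^2/2+\varrho\chi)$. By the duplication formula and $q+d=n-1$, the likelihood ratio of $\bm\omega$ to $\mathcal N(\bm0,\bm I_{p+1})$ equals, on the range of $\bm\omega$,
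\begin{equation}\label{eq:LR}
\kappa_n\,\frac{(\varrho\chi)^de^{-\varrho\chi}}{d!},\qquad\kappa_n=\Gamma\bigl(\tfrac{n+1}2\bigr)e^{n/2}2^{(n+1)/2}n^{-(n-1)/2}\le K\sqrt n .
\end{equation}
The fraction is a Poisson probability, so it is at most $1$.

\emph{Step 3: the speed of $\bm\omega$.} Dots now denote derivatives in $\varphi$. Let $\bm P_0=\bm P-\bm a\bm a^\top$, which has rank $d$. Condition on $\bm Z_L$, $\bm Z\bm e$ and $\bm g$, which together determine $\bm\omega$. On the orthogonal complement of $L$ and $\bm e$, the maps $(\bm I-\bm P)\bm Z$ and $\bm P_0\bm Z$ remain standard Gaussian into their ranges. This complement contains $\dot{\bm e}$.

It follows that $\dot{\bm x}=\bm H^{-1}\bm Z_L^\top\bm Z\dot{\bm e}$ satisfies
\[
\E\bigl[\|\dot{\bm x}\|^2\mid\bm\omega\bigr]=\E[\operatorname{tr}\bm H^{-1}\mid\bm x]=\frac{q+\|\bm x\|^2}{d+1}.
\]
Hence $\E[\|\dot{\bm v}\|^2\mid\bm\omega]\le n\|\bm v\|^2$. Next, $\dot{\bm a}=\bm P_0\bm Z\dot{\bm e}/\chi$, so $\|\bm Z^\top\dot{\bm a}\|\le\|\bm P_0\bm Z\|_F^2/\chi$. As $\bm P_0\bm Z$ vanishes on $L$ and on $\bm e$, we conclude that
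\[
\E\bigl[\|\dot{\bm\omega}\|\mid\bm\omega\bigr]\le n+dp/\chi .
\]
For $d\ge1$, multiplying the Poisson probability in \eqref{eq:LR} by $d/\chi$ gives $\varrho$ times another Poisson probability, and $\varrho\le\sqrt n$. Let $U=\{\bm w:\dist(\bm w,\mathcal B)<\zeta\}\times\R$. Then
\[
\E\bigl[\bm1\{\bm\omega\in U\}(1+\|\dot{\bm\omega}\|)\bigr]\le\kappa_n(1+n+p\sqrt n)\,\PP(\dist(\bm W,\mathcal B)<\zeta).
\]

Suppose the curve meets $\mathcal B\times\R$. Then either it travels a distance at least $\zeta$ inside $U$, or it stays in $U$ over a half circle. In both cases $\int_0^{2\pi}\bm1\{\bm\omega\in U\}(1+\|\dot{\bm\omega}\|)\dd\varphi\ge\zeta$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $\mathcal B$ be the set of $\bm w$ such that, for some $(\alpha,\theta)$, at least four indices satisfy $|\theta\beta_j+w_j|=\alpha$. It lies in a finite union of subspaces of codimension at least two, so $\PP(\dist(\bm W,\mathcal B)<\zeta)=O(\zeta^2)$. Let $\zeta\to0$ in Lemma~\ref{lem:measure}. Almost surely, $\bm w(\lambda)\notin\mathcal B$ whenever $\lambda$ is compatible with a pattern.

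If the model size ever exceeds $m$, let $\lambda_0=\sup\{\lambda:R_\lambda>m\}$. By continuity, $R_{\lambda_0}\le m$. The sign vector just below $\lambda_0$ has more than $m$ nonzero entries and is compatible with $\lambda_0$. Each index in its support that is not selected at $\lambda_0$ satisfies $|\theta\beta_j+w_j(\lambda_0)|=\alpha$. Hence $R_{\lambda_0}\ge m-3$.

Otherwise, let $A$ be the selected set for all small $\lambda$. If $|A|=n$, then $|A|=m$. If $|A|<n$, letting $\lambda\to0$ in the optimality conditions gives $\bm X_j^\top\bm P_A^\perp\bm y=0$ for all $j$, where $\bm P_A^\perp$ projects off the columns in $A$. For $j\notin A$ with $\beta_j\ne0$, this is a nontrivial quadratic equation in $\bm X_j$, which has probability zero. There are finitely many sets $A$, so almost surely $A$ contains every true variable.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}

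Put $\ell=\log(np)$ and $\zeta=(3np)^{-4}$. From now on $M$, $E$ and $\Psi$ denote $p$ times the functions of Section~\ref{sec:proofs}, and $v(\alpha)=2(p-k)\Phi(-\alpha)$. For a pattern $\bm s$, let $R(\bm s)$ and $V(\bm s)$ count its selections and false selections. Let $\mathcal B_{\bm s}$ be the set of $\bm w$ for which some $\alpha,\theta>0$ satisfy both \eqref{eq:energy} and $\sgn\eta_\alpha(\theta\bbeta+\bm w)=\bm s$. Define the random set of patterns
\[
\cS=\{\bm s:\dist(\bm W,\mathcal B_{\bm s})<\zeta\}.
\]

\begin{lemma}\label{lem:count}
$\E|\cS|^2\le Kp^{10}$.
\end{lemma}

\begin{proof}
The $2p$ lines $\theta\beta_j+W_j=\pm\alpha$ divide the $(\alpha,\theta)$ plane into at most $9p^2$ cells, edges and vertices. On each of these, $\sgn\eta_\alpha(\theta\bbeta+\bm W)$ is constant. Let $J$ be the maximum, over $(\alpha,\theta)$, of the number of indices with $\bigl||\theta\beta_j+W_j|-\alpha\bigr|\le\zeta$. Every member of $\cS$ differs from one of these sign vectors in at most $J$ places. So $|\cS|\le9p^2(3p)^J$.

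If $J\ge i\ge3$, then for one of at most $(2p)^i$ choices of indices and signs, $i$ coordinates of $\bm W$ lie within distance $\zeta\sqrt p$ of a fixed plane. Thus $\PP(J\ge i)\le(2p)^i(\zeta\sqrt p)^{i-2}$. Summing a geometric series gives $\E(3p)^{2J}\le Kp^6$.
\end{proof}

\begin{lemma}\label{lem:conc}
Fix an absolute constant $K_0$. With probability at least $1-(np)^{-K_0}$, every $\bm s\in\cS$ admits $\alpha,\theta>0$ such that, with $M=M(\alpha,\theta)$,
\begin{equation}\label{eq:conc}
\begin{aligned}
|V(\bm s)-v(\alpha)|+|R(\bm s)-M|&\le K(\sqrt{M\ell}+\ell),\\
|E(\alpha,\theta)-n|&\le K(\alpha+\sqrt\ell)(\sqrt{M\ell}+\ell^{3/2}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be a large multiple of $\sqrt\ell$, so that $\|\bm W\|_\infty\le b$ outside an event of negligible probability. First fix $(\alpha,\theta)$ and put $t_j=\theta\beta_j$. By Bernstein's inequality, the numbers of selections and false selections of $\eta_\alpha(\theta\bbeta+\bm W)$ are within $K(\sqrt{M\ell}+\ell)$ of their means $M$ and $v(\alpha)$.

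The function $w\mapsto(\eta_\alpha(t_j+w)-t_j)^2$ has derivative at most $2(|w|+\alpha)\bm1\{|t_j+w|>\alpha\}$ in absolute value. Truncating its argument to $[-b,b]$ changes its Gaussian mean by at most $(1+\alpha)/p$. The truncated function has oscillation at most $4b(b+\alpha)$. By the Gaussian Poincar\'e inequality, its variance is at most $4(b+\alpha)^2F_\alpha(t_j^2)$. So Bernstein's inequality places the total squared error within $K(\alpha+\sqrt\ell)(\sqrt{M\ell}+\ell^{3/2})$ of its mean.

With the required probability, these bounds hold simultaneously on the following grid of $(np)^{O(1)}$ points. Put $t_0=\sqrt n+2b+3$. Let $\alpha$ range over the multiples of $\zeta$ in $[0,t_0]$. Let $\theta$ range over the numbers $i\zeta/|\beta_j|$ with $\beta_j\ne0$ and $0\le i\le\lceil t_0/\zeta\rceil$.

Now let $\bm s\in\cS$, witnessed by $(\bm w,\alpha,\theta)$ with $\|\bm w-\bm W\|<\zeta$. A selected coordinate has error $w_j-\alpha s_j$, so \eqref{eq:energy} gives $\alpha\le\sqrt n+b+1$. Round $\alpha$ and $\theta$ down to the grid. Each $|t_j|$ either changes by at most $\zeta$ or stays at least $t_0\ge\alpha+b+2$. In the latter case the coordinate stays selected and its error does not depend on $\theta$. Rounding $\theta$ then changes its selection probability by at most $1/p$, and its mean squared error by at most $(1+\alpha)/p$.

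Consequently the counts for $\bm s$ lie between the counts for $\bm W$ at the rounded threshold plus and minus $3\zeta$, where a negative threshold selects everything. The means of the counts change by $O(1)$. The total squared error and its mean change by $O(1+\alpha)$. The term $n\sigma^2\theta^2$ is common to $E(\alpha,\theta)$ and \eqref{eq:energy}, so it cancels. This proves \eqref{eq:conc}.
\end{proof}

\begin{lemma}\label{lem:stable}
If a pattern with $R(\bm s)=m$ satisfies \eqref{eq:conc}, then $|V(\bm s)-V^*(m)|\le K\sqrt m\,\ell^2$, where $V^*(m)=m-k\tpp_\cQ(m/p)$.
\end{lemma}

\begin{proof}
The difference is always at most $\min(m,p-m)$. We may therefore assume that both $m$ and $p-m$ exceed a large multiple of $\sqrt m\,\ell^2$. Then \eqref{eq:conc} gives $|M-m|\le K\sqrt{m\ell}\le m/2$. Take $(\alpha^*,\theta^*)$ from Lemma~\ref{lem:curve} at $\mu=m/p$, so that $V^*(m)=v(\alpha^*)$. It suffices to bound $|v(\alpha)-v(\alpha^*)|$.

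Suppose first that $\alpha-\alpha^*$ and $\theta-\theta^*$ do not have the same strict sign. Then $v$ and $M-v$ change in the same direction between the two points, and $|v(\alpha)-v(\alpha^*)|\le|M-m|$.

Otherwise, label the two points so that $\alpha_1<\alpha_2$ and $\theta_1<\theta_2$. Choose $\xi=K(\alpha+\sqrt\ell)\sqrt{m\ell}$ to be at least $|E(\alpha,\theta)-n|+2|M-m|$. We have $E(\alpha^*,\theta^*)\le n$, with equality if $(\alpha^*,\theta^*)$ is the first point. Since $\Psi=E-2M+p$,
\begin{equation}\label{eq:stab}
\xi\ \ge\ \Psi(\alpha_2,\theta_2)-\Psi(\alpha_1,\theta_1)\ \ge\ \int_{\alpha_1}^{\alpha_2}2aM(a,\theta_2)\dd a+n\sigma^2(\theta_2^2-\theta_1^2).
\end{equation}
The last term is read as $0$ if $\sigma=0$. In the integral, $M(a,\theta_2)\ge\max\{m/2,\,2p\Phi(-a)\}$. Put $a_0=(p-k)/(8p)$.

\emph{Case 1: $\alpha>3\sqrt\ell$.} By \eqref{eq:stab}, $\alpha_2-\alpha_1\le K\sqrt{\ell/m}\le\sqrt\ell$. So $\alpha_1\ge2\sqrt\ell$, and both values of $v$ are at most $1$.

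In the remaining cases $\alpha\le3\sqrt\ell$, so $\xi\le K\ell\sqrt m$ and $p-m\ge20\xi$.

\emph{Case 2: $\alpha_2\ge a_0$.} Since $\phi(a)\le(a+1)\Phi(-a)$, we have $-v'(a)\le34\,ap\,\Phi(-a)$ for $a\ge a_0/2$. By \eqref{eq:stab}, $v(\max\{\alpha_1,a_0/2\})-v(\alpha_2)\le9\xi$. If $\alpha_1<a_0/2$, the remaining part is at most $v(0)-v(a_0/2)\le2[v(a_0/2)-v(a_0)]\le18\xi$.

\emph{Case 3: $\alpha_2<a_0$.} Because $m\le n$, we have $\Psi(\alpha_1,\theta_1)\ge p-m-\xi$. Using $1-2\Phi(-a)\ge a/2$ for $a\le1/8$, we also have
\[
p\alpha_1^2\le(p-k)\alpha_2/8\le(p-M(\alpha_2,\theta_2))/4\le(p-m+\xi)/4 .
\]
Since $\Psi\le n\sigma^2\theta^2+p\alpha^2$, these bounds give $n\sigma^2\theta_1^2\ge(p-m)/2$. Then \eqref{eq:stab} gives $\theta_2^2/\theta_1^2-1\le2\xi/(p-m)$. Put $x_j=\theta_1^2\beta_j^2$. As $f\le\bar F/2$ by Lemma~\ref{lem:hazard},
\[
v(\alpha_1)-v(\alpha_2)\le\xi+\sum_j\bigl[F_{\alpha_1}(\theta_2^2\beta_j^2)-F_{\alpha_1}(x_j)\bigr]\le\xi+\frac{\xi}{p-m}\sum_jx_j\bar F_{\alpha_1}(x_j).
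\]
In the last sum, the terms with $x_j>K\ell$ total at most $1$. The others total at most $K\ell\,(p-M(\alpha_1,\theta_1))\le K\ell(p-m)$. So the right side is at most $K\ell\xi\le K\sqrt m\,\ell^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Call a pattern \emph{bad} if it violates the conclusion of Lemma~\ref{lem:stable}. If $\widehat\bbeta(\lambda)$ has sign vector $\bm s\ne\bm0$, then $\lambda$ is compatible with $\bm s$ and $\bm w(\lambda)\in\mathcal B_{\bm s}$. Sum the bound of Lemma~\ref{lem:measure} over the bad patterns. The probability that the path visits one is at most
\[
Kn^{3/2}p\,\zeta^{-1}\,\E\,\#\{\text{bad }\bm s\in\cS\}\ \le\ Kn^{3/2}p\,\zeta^{-1}\cdot p^5\,(np)^{-K_0/2},
\]
by Lemmas~\ref{lem:count}--\ref{lem:stable} and the Cauchy--Schwarz inequality. Since $np\ge2$, this is at most $(np)^{-11}$ for a large absolute constant $K_0$. Finally, $|T_\lambda-k\tpp_\cQ(R_\lambda/p)|=|V_\lambda-V^*(R_\lambda)|$, and this vanishes when $R_\lambda=0$.
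\end{proof}

\end{document}
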